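\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{All faithful pointers for qubit measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A von Neumann pointer is called faithful if the real-space overlap of its two post-interaction states equals their Hilbert-space overlap. Kumari and Pan introduced this notion and proposed one family of pure examples. We determine all faithful pointers, pure or mixed. They are exactly the states whose degree of coherence between two points depends only on the separation of the points. If the support is an interval, every such state is a nonnegative wave function subjected to a random momentum kick. We prove that this classification is stable, with an optimal constant at weak coupling and an explicit bound at finite coupling. We also find all faithful pointers that are stationary and have finite energy in a continuous potential bounded below. Besides ground states, there are only the thermal states of the harmonic oscillator and one non-thermal family in potentials of Razavy type. In particular, a thermal pointer is faithful if and only if its trap is harmonic.
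\end{abstract}
\maketitle

\section{Introduction}

In the von Neumann model of measurement \cite{von}, an observable of the system displaces a pointer, and the outcome is read from the pointer's position. Let the pointer start in a state $\rho$ on $L^2(\R)$, with position density $p=f^2$, $f\ge0$. We set $\hbar$ and the mass to one. The interaction $e^{-isP\otimes\sigma_x}$ correlates the eigenvalues $\pm1$ of a qubit with the pointer states $\rho_\pm=e^{\mp isP}\rho\, e^{\pm isP}$. We label the coupling by their separation $a=2s$.

The quality of this measurement can be judged in two ways \cite{home,kp}. Its \emph{operational} idealness is measured by the overlap of the two position distributions,
\begin{equation}
M(a)=\int f(x)f(x+a)\,dx .
\end{equation}
Its \emph{formal} idealness is measured by the fidelity \cite{uhl}
\begin{equation}
F(a)=F(\rho_+,\rho_-),\qquad F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1 .
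\end{equation}
For a pure pointer $F(a)$ is the modulus $|I|$ of the inner product used in Ref.~\cite{kp}. In general it is the smallest overlap that any readout can produce \cite{fc}. Hence the \emph{defect}
\begin{equation}
\Delta(a)=M(a)-F(a)
\end{equation}
is nonnegative. We say that $\rho$ is \emph{faithful at $a$} if $\Delta(a)=0$, and \emph{faithful} if this holds for every $a$.

Home \emph{et al.} \cite{home} observed that a Stern-Gerlach measurement can be formally ideal without being operationally ideal. Kumari and Pan \cite{kp} then used a variational argument to propose a family of pure pointers with $M=|I|$. They did not decide whether other faithful pointers exist, and they left physical realization open. A different notion of optimal pointer, based on information and disturbance, is studied in Ref.~\cite{silva}.

Related results appear in the theory of state discrimination. Fuchs and Caves \cite{fc} gave the condition for a measurement to attain the fidelity of a given pair of states, and Chen and Zhu \cite{cz} recently analysed the set of such measurements. Oh \emph{et al.} \cite{oh} found optimal measurements for Gaussian states, and showed that a suitable quadrature is optimal for two displaced copies of one such state. These works fix the states and look for the measurement. Here the measurement is fixed, and we look for all the states.

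We solve this problem with no assumption of purity or Gaussianity. For pure pointers the criterion is just the equality case of the triangle inequality, so the substance lies in the mixed case. Section II treats Gaussian pointers and relates the Stern-Gerlach arrangement to the model above. Section III gives the classification, Section IV proves its stability, and Section V finds the faithful pointers that can exist in equilibrium. Section VI summarizes.

\section{The case of Gaussian and thermal pointers}

Let $\rho$ be Gaussian, with symmetrized covariance matrix $\Sigma$. A Gaussian integral and the known formula for the fidelity \cite{bbp} give
\begin{equation}
M(a)=\exp\Big[-\frac{a^2}{8\Sigma_{xx}}\Big],\qquad
F(a)=\exp\Big[-\frac{a^2\Sigma_{pp}}{8\det\Sigma}\Big].
\end{equation}
Thus $\rho$ is faithful exactly when $\Sigma_{xp}=0$, in agreement with Ref.~\cite{oh}. An example is the thermal state of an oscillator of frequency $\omega$, whose kernel is given by Mehler's formula,
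\begin{equation}\label{mehler}
\rho(x,y)\propto e^{-A(x^2+y^2)/2}\,e^{-\eta(x-y)^2/2},\qquad
A=\omega\tanh\frac{\beta\omega}{2},\quad \eta=\frac{\omega}{\sinh\beta\omega}.
\end{equation}

In a Stern-Gerlach arrangement the pointer receives a kick $e^{\pm igX}$ and then flies freely for a time $t>0$. A constant force of finite duration, as in Ref.~\cite{kp}, is equivalent to a kick at the midpoint of that duration. The factor $e^{-iX^2/2t}$ changes neither position densities nor fidelities, so we may replace the free evolution by $T=e^{-iX^2/2t}e^{-itP^2/2}$. This operator satisfies
\begin{equation}
T^\dagger XT=X+tP,\qquad T^\dagger PT=-X/t,\qquad Te^{\pm igX}=e^{\mp igtP}T .
\end{equation}
The arrangement is therefore the model of Section I, with pointer $T\rho T^\dagger$ and $a=2gt$. The position-momentum covariance of $T\rho T^\dagger$ vanishes exactly when
\begin{equation}\label{time}
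\Sigma_{xx}+t\,\Sigma_{xp}=0 .
\end{equation}
The failure of the Gaussian examples in Ref.~\cite{kp} is thus not a property of all Gaussian pointers. Each one with $\Sigma_{xp}<0$ is faithful, for all $g$, at one flight time.

\section{In search of all faithful pointers}

Write $\rho=\sum_n\lambda_n|\varphi_n\rangle\langle\varphi_n|$ with $\lambda_n>0$. Regard $\Psi(x)=(\sqrt{\lambda_n}\varphi_n(x))_n$ as a vector in the first summand of $\mathcal K=\ell^2\oplus\ell^2$. Then $\rho(x,y)=\langle\Psi(y),\Psi(x)\rangle$ and $\|\Psi(x)\|=f(x)$. On the support $\Omega=\{p>0\}$ put $u=\Psi/f$, and elsewhere let $u$ be a fixed unit vector. The degree of coherence is
\begin{equation}
\Gamma(x,y)=\langle u(y),u(x)\rangle=\frac{\rho(x,y)}{f(x)f(y)},\qquad x,y\in\Omega .
\end{equation}

We use Uhlmann's theorem \cite{uhl} in the following form. If a Hilbert-space-valued function $\Phi$ satisfies $\langle\Phi(y),\Phi(x)\rangle=\tau(x,y)$, then
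\begin{equation}\label{uhl}
F(\rho,\tau)=\max_{\|B\|\le1}\ \mathrm{Re}\int\langle\Phi(x),B\Psi(x)\rangle\,dx ,
\end{equation}
and the maximum is attained by a partial isometry. When $\Phi(x)=\Psi(x+a)$, the unused summand of $\mathcal K$ lets us complete this partial isometry to a unitary. The functions $M$ and $F$ are continuous, because translation is continuous in $L^2$. The first lemma is a version of the Fuchs-Caves condition \cite{fc} that also measures its failure.

\begin{lemma}\label{l1}
With the minimum taken over unitaries on $\mathcal K$,
\begin{equation}\label{defect}
2\Delta(a)=\min_U\int f(x)f(x+a)\,\|u(x+a)-Uu(x)\|^2\,dx .
\end{equation}
Moreover, $\Delta(a)=0$ if and only if $\Gamma(x+a,y+a)=\Gamma(x,y)$ for almost all $x,y\in\Omega_a:=\Omega\cap(\Omega-a)$.
\end{lemma}

\begin{proof}
The integral equals $2M(a)-2\,\mathrm{Re}\int\langle\Psi(x+a),U\Psi(x)\rangle dx$, so Eq.~\eqref{defect} follows from Eq.~\eqref{uhl}. If $\Delta(a)=0$, then $u(x+a)=Uu(x)$ almost everywhere on $\Omega_a$, and $\Gamma$ is invariant. Conversely, if $\Gamma$ is invariant, the map $\int h(x)u(x)dx\mapsto\int h(x)u(x+a)dx$, with $h\in L^1(\Omega_a)$, is isometric. It extends to a contraction $B$ with $Bu(x)=u(x+a)$ almost everywhere on $\Omega_a$. Equation~\eqref{uhl} then gives $F(a)\ge M(a)$.
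\end{proof}

Let $\mathcal S_p$ be the set of states obtained from the wave function $f$ by a momentum kick with an arbitrary probability distribution $\mu$:
\begin{equation}\label{kick}
\tau=\int e^{ikX}|f\rangle\langle f|e^{-ikX}\,\mu(dk),\qquad
\tau(x,y)=f(x)f(y)\int e^{ik(x-y)}\mu(dk).
\end{equation}
We measure the distance of $\rho$ from this set by $d\ge0$, where
\begin{equation}
d^2=1-\sup_{\tau\in\mathcal S_p}F(\rho,\tau)^2 .
\end{equation}
The next lemma produces elements of $\mathcal S_p$ close to $\rho$. Assembling many unitaries into one isometry is a device familiar from the stability theory of group representations \cite{gh}.

\begin{lemma}\label{l2}
Let $a>0$, and let $c:\R\to\mathcal K$ be bounded and measurable, with $c(x+a)=Uc(x)$ for a unitary $U$. For any measurable family of unitaries $U_b$,
\begin{equation}\label{compare}
d^2\le\frac1a\int_0^a\!db\int dx\;p(x)\,\|U_bu(x)-c(x+b)\|^2 .
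\end{equation}
\end{lemma}

\begin{proof}
Work in $L^2([0,a),db/a;\mathcal K)$. Let $S(x)$ be the function $b\mapsto c(x+b)$, and let $J$ be the isometry $(J\xi)(b)=U_b\xi$. The integrand of
\[
\langle S(y),S(x)\rangle=\frac1a\int_0^a\langle c(y+b),c(x+b)\rangle\,db
\]
has period $a$ in $b$. So this kernel depends only on $x-y$, and it is continuous and positive definite. In particular $N=\|S(x)\|$ is constant. If $N=0$, the right side of Eq.~\eqref{compare} equals $1$. Otherwise Bochner's theorem shows that $\Phi=fS/N$ represents some $\tau\in\mathcal S_p$. By Eq.~\eqref{uhl} with $B=J$, the right side of Eq.~\eqref{compare} is
\[
\int p\,\|Ju-S\|^2dx\ \ge\ 1+N^2-2NF(\rho,\tau)\ \ge\ 1-F(\rho,\tau)^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{t1}
Let $\rho$ be any state on $L^2(\R)$.

(i) $\rho$ is faithful if and only if, for some function $\gamma$,
\begin{equation}\label{schell}
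\rho(x,y)=f(x)f(y)\,\gamma(x-y)\quad\text{almost everywhere.}
\end{equation}

(ii) Suppose that $\Omega$ is an interval, bounded or not, up to a null set. Then the following are equivalent: $\rho$ is faithful; $\rho$ is faithful along some sequence of positive couplings $a_n\to0$; $\rho\in\mathcal S_p$. In particular, the pure faithful pointers with such support are the wave functions $f(x)e^{i(kx+\theta)}$.

(iii) If $p>0$ almost everywhere, faithfulness at two nonzero couplings with irrational ratio implies faithfulness. One coupling is not enough.
\end{theorem}

\begin{proof}
(i) Let $\rho$ be faithful. Apply Lemma~\ref{l1} and Fubini's theorem, and use the variables $r=x-y$, $y$ and $y'=y+a$. For almost every $r$ we get $\Gamma(y+r,y)=\Gamma(y'+r,y')$ for almost all $y,y'\in\Omega_r$. Hence Eq.~\eqref{schell} holds with
\begin{equation}\label{gamma}
\gamma(r)=\frac1{M(r)}\int\rho(y+r,y)\,dy ,
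\end{equation}
where we set $\gamma(r)=0$ if $M(r)=0$. Conversely, Eq.~\eqref{schell} gives the invariance in Lemma~\ref{l1} for every $a$.

(ii) States in $\mathcal S_p$ are faithful by (i). It remains to show that $\Delta(a_n)=0$ for all $n$ implies $\rho\in\mathcal S_p$. Take $a=a_n$ smaller than the length of $\Omega$. Lemma~\ref{l1} gives a unitary $U$ with $u(x+a)=Uu(x)$ almost everywhere on $\Omega_a$. Let $c$ equal $u$ on a subinterval of $\Omega$ of length $a$, and extend it by $c(x+a)=Uc(x)$. Since $\Omega$ is an interval, $c=u$ almost everywhere on $\Omega$. Lemma~\ref{l2} with $U_b=1$ gives
\[
d^2\le\sup_{0\le b\le a_n}\int p(x)\Big[\|u(x)-u(x+b)\|^2+4\cdot\mathbf 1_{\{x+b\notin\Omega\}}\Big]dx .
\]
The right side tends to zero, because $u$ is bounded and translation is continuous in $L^2_{\rm loc}$. Thus $d=0$, and $\rho$ is a trace-norm limit of states in $\mathcal S_p$, with kick distributions $\mu_j$.

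Their momentum distributions $|\hat f|^2*\mu_j$ converge, so the sequence $\mu_j$ is tight. A subsequence converges weakly to a probability measure $\mu$. By dominated convergence the kernels converge in $L^2$ to the kernel in Eq.~\eqref{kick}, so $\rho\in\mathcal S_p$. Such a state is pure only if $\mu$ is a point mass.

(iii) By Lemma~\ref{l1} and continuity, the zeros of $\Delta$ form a closed subgroup of $\R$. If it contains two incommensurate numbers, it is all of $\R$. On the other hand, let $h$ be continuous, nonconstant and of period $a$. Then $fe^{ih}$ is faithful at $a$, but it is not faithful by (ii).
\end{proof}

Kernels of the form \eqref{schell} are known in optics as Schell-model sources \cite{mw}. For continuous $\gamma$, the passage from Eq.~\eqref{schell} to Eq.~\eqref{kick} on an interval is Krein's extension theorem \cite{krein}. The direct proof above has the advantage that it can be made quantitative. The interval hypothesis is needed: two nonnegative packets on $[0,1]$ and $[3,4]$, superposed with a nontrivial relative phase, satisfy Eq.~\eqref{schell} but do not lie in $\mathcal S_p$.

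Equation~\eqref{kick} is also a recipe for preparation. One starts from a ground state of any trap and applies a random kick. The kick may heat the pointer by any amount without spoiling its faithfulness.

\begin{corollary}\label{c1}
A Stern-Gerlach pointer with finite second moments can be faithful for all $g$ at no more than one flight time, namely the solution of Eq.~\eqref{time}.
\end{corollary}

\begin{proof}
By Section II, it suffices to show that a faithful state with finite second moments has $\Sigma_{xp}=0$. For such a state $\Psi,f\in H^1$ and $x\Psi\in L^2$. The function \eqref{gamma} is then continuous near $0$ and differentiable at $0$, with $\mathrm{Im}\,\gamma'(0)=\langle P\rangle$. For small $r$, Eq.~\eqref{schell} gives
\[
\int y\,\rho(y+r,y)\,dy=\gamma(r)\int y\,f(y+r)f(y)\,dy .
\]
The imaginary part of the derivative at $r=0$ reads $\frac12\langle XP+PX\rangle=\langle P\rangle\langle X\rangle$.
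\end{proof}

\section{The case of nearly faithful pointers}

An experiment can only show that the defect is small. We now prove that a small defect forces the pointer to be close to $\mathcal S_p$. The Poincar\'e constant $C_p$ is the least constant such that
\begin{equation}
\Var_p(h)\le C_p\int p\,|h'|^2dx
\end{equation}
for all bounded Lipschitz functions $h$. Summing over coordinates, the same inequality holds for $\mathcal K$-valued functions. The bound below depends on $\rho$ only through $p$ and $\Delta$. It involves neither the rank nor the energy.

\begin{theorem}\label{t2}
Suppose $C_p<\infty$. Let $G$ be an interval, and let $a>0$ and $\Lambda\ge1$ be such that $p(x)\le\Lambda p(x')$ whenever $x\in G$ and $|x-x'|\le a$. Put $\bar\Delta(a)=a^{-1}\int_0^a\Delta(b)\,db$. Then
\begin{equation}\label{stab}
d^2\le4\int_{\R\setminus G}p\,dx+2\Lambda\left[\sqrt{\bar\Delta(a)}+\Big(1+\frac{\sqrt{C_p}}{a}\Big)\sqrt{\Delta(a)}\right]^2 .
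\end{equation}
\end{theorem}

\begin{proof}
We may assume $\int_Gp>0$. Let $U$ attain the minimum in Eq.~\eqref{defect}, and put $\delta(z)=\|u(z+a)-Uu(z)\|$. For each $y\in[0,a)$, let $w_y:\R\to\mathcal K$ be the piecewise linear function with node values
\[
w_y(y+na)=U^{-n}u(y+na),\qquad n\in\mathbb Z .
\]
Between consecutive nodes $z$ and $z+a$ we have $\|w_y'\|=\delta(z)/a$. Let $c(y)$ be the mean of $w_y$ over $G$ with weight $p$, and extend $c$ by $c(y+na)=U^nc(y)$. Then $\|c\|\le1$. Apply the Poincar\'e inequality to the function that equals $w_y$ on $G$ and is continued by constants outside $G$. Since the mean minimizes the quadratic deviation on $G$,
\begin{equation}\label{poinc}
\int_Gp\,\|w_y-c(y)\|^2dx\le C_p\int_Gp\,\|w_y'\|^2dx .
\end{equation}

For $x\in G$ and $0<b<a$, write $x+b=y+na$ with $y\in[0,a)$. At fixed $x$, the map $b\mapsto y$ preserves the uniform measure. The point $x$ lies between the nodes $z=x+b-a$ and $z+a$ of $w_y$. Also $\|u(x+b)-c(x+b)\|=\|w_y(z+a)-c(y)\|$. Therefore, for any unitary $U_b$,
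\begin{equation}\label{three}
\|U_bu(x)-c(x+b)\|\le\|U_bu(x)-u(x+b)\|+\delta(z)+\|w_y(x)-c(y)\| .
\end{equation}
We bound the three terms in $L^2(G\times(0,a),\,p\,dx\,db/a)$.

The integral in Eq.~\eqref{defect} is continuous in the coupling, uniformly in the unitary. Given $\zeta>0$, we can thus choose $U_b$ piecewise constant in $b$ and within $\zeta$ of the minimum at coupling $b$. Since $p(x)\le\Lambda f(x)f(x+b)$, the first term has squared norm at most $\Lambda[2\bar\Delta(a)+\zeta]$.

Both $z$ and $z+a$ are within $a$ of $x$, so $p(x)\le\Lambda f(z)f(z+a)$. By Eq.~\eqref{defect}, the second term has squared norm at most $2\Lambda\Delta(a)$. By Eq.~\eqref{poinc}, the squared norm of the third term is at most $C_p/a^2$ times that of the second.

For $x\notin G$, the left side of Eq.~\eqref{three} is at most $2$. Minkowski's inequality and Lemma~\ref{l2} now give Eq.~\eqref{stab} as $\zeta\to0$.
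\end{proof}

\begin{corollary}\label{c2}
(i) Let $p$ be continuous and positive on an open interval and zero outside it, with $C_p<\infty$. Then
\begin{equation}\label{weak}
d^2\le2C_p\,\liminf_{a\to0}\frac{\Delta(a)}{a^2},
\end{equation}
and the factor $2$ cannot be reduced.

(ii) Let $p$ be Gaussian with variance $\sigma_0^2$, the state $\rho$ being otherwise arbitrary. If $0<\epsilon\le1/e$ and $\Delta(a)\le\epsilon$ for $0<a\le\sigma_0$, then
\begin{equation}
d^2\le90\,\epsilon\ln(1/\epsilon).
\end{equation}
This rate is optimal up to the logarithm.
\end{corollary}

\begin{proof}
For (i), take $G$ compact inside the interval. As $a\to0$, we can let $\Lambda\to1$, while $\Delta(a)$ and $\bar\Delta(a)$ tend to zero. Take the lower limit in Eq.~\eqref{stab}, and then let $G$ exhaust the interval.

For (ii), scale to zero mean and $\sigma_0=1$, so that $C_p=1$. Take $R=\sqrt{2\ln(1/\epsilon)}\ge\sqrt2$, $G=[-R,R]$ and $a=1/R$. The mass outside $G$ is at most $e^{-R^2/2}=\epsilon$, and $\Lambda=e^{5/4}$ is admissible. Equation~\eqref{stab} gives $d^2\le4\epsilon+2e^{5/4}(2+R)^2\epsilon\le90\,\epsilon\ln(1/\epsilon)$.

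For optimality, let $p$ be the standard Gaussian density or $\frac12e^{-|x|}$. Consider the pure pointer $fe^{i\theta h}$, where $h$ is even, bounded, Lipschitz and nonconstant, and $\theta\to0$. Its squared fidelity with the state \eqref{kick} is linear in $\mu$, so
\[
d^2=\inf_k\Big(1-\Big|\int p\,e^{i(\theta h-kx)}dx\Big|^2\Big).
\]
The bracket is the squared trace distance between $fe^{i\theta h}$ and $fe^{ikx}$, and it is $O(\theta^2)$ at $k=0$. By the triangle inequality, a better $k$ must put $fe^{ikx}$ within $O(\theta)$ of $f$. For our two densities this means $k=O(\theta)$. The bracket is then $\Var_p(\theta h-kx)+O(\theta^4)$. As $h$ is uncorrelated with $x$, we obtain $d^2=\theta^2\Var_p(h)+O(\theta^4)$. Taking $U=1$ in Eq.~\eqref{defect} gives
\[
2\Delta(a)\le\theta^2\int f(x)f(x+a)\,[h(x+a)-h(x)]^2dx .
\]
Thus $\sup_a\Delta(a)=O(\theta^2)$, and no bound $d^2=o(\epsilon)$ is possible in (ii).

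For $p=\frac12e^{-|x|}$ one has $C_p=4$ \cite{bl}, and the last inequality gives $\liminf2\Delta(a)/a^2\le\theta^2\int p\,h'^2$. For $h=e^{v|x|}$ with $0<v<\frac12$, direct integration gives $\Var_p(h)/\int p\,h'^2=(1-v)^{-2}$. Bounded truncations of $h$ approach this ratio, which tends to $4$ as $v\to\frac12$. So the constant in Eq.~\eqref{weak} is optimal.
\end{proof}

For smooth pure states the limit in Eq.~\eqref{weak} is half the variance of the phase gradient, which is the quantity split off in Hall's exact uncertainty relation \cite{hall}. In that special case Eq.~\eqref{weak} follows directly from the Poincar\'e inequality.

Conversely, a small $d$ makes the defect small at every coupling. Indeed, $\arccos F$ is a unitarily invariant metric, and each $\tau\in\mathcal S_p$ has $F(\tau_+,\tau_-)=M(a)$. Hence $\Delta(a)\le2\arcsin d$ for all $a$.

\section{In search of a faithful pointer in equilibrium}

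An apparatus that waits in a trap before it is used should be in a stationary state of $H=\frac12P^2+V(X)$. We ask which such states are faithful.

\begin{theorem}\label{t3}
Let $V$ be real, continuous and bounded below. Let $\rho$ commute with $e^{-itH}$ for all $t$ and have finite mean energy. Then $\rho$ is faithful if and only if one of the following holds.

(a) $\rho$ is the ground state of $H$.

(b) $V=\frac12\omega^2(x-x_0)^2+V_0$, and $\rho$ is a thermal state at a positive temperature.

(c) For some $\alpha,\nu,L>0$, with $z=(x-x_0)/L$ and $z'=(y-x_0)/L$,
\begin{equation}\label{razavy}
V(x)=\frac{\alpha^2\sinh^2z+\alpha(\nu-1)\cosh z}{2L^2}+V_0,\qquad
\rho(x,y)\propto\frac{e^{-\alpha\cosh z-\alpha\cosh z'}}{\cosh^\nu\frac{z-z'}{2}} .
\end{equation}

The states in (c) are not thermal. Consequently, a thermal state of finite mean energy, at any one positive temperature, is faithful if and only if $V$ is harmonic.
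\end{theorem}

The potentials in (c) are of Razavy, or hyperbolic Whittaker-Hill, type \cite{raz}. For $\nu=1$ the kernel is that of the McCoy-Tracy-Wu operator, whose commutation with the modified Mathieu operator is noted in Ref.~\cite{fg}. A related classification of commuting convolution and differential operators on a finite interval is given in Ref.~\cite{gro}. The point here is that the list (a)--(c) is complete.

\begin{proof}
We use the following standard facts \cite{rs}. The operator $H$ is essentially self-adjoint on $C_c^\infty$, and its eigenvalues are simple. Its eigenfunctions can be taken real and $C^2$, and their zeros are simple. A ground state is strictly positive, and a positive eigenfunction is the ground state.

\emph{Regularity.} Let $\rho$ be faithful. By stationarity we may take the $\varphi_n$ to be real eigenfunctions of $H$. Then $p>0$ almost everywhere, and Theorem~\ref{t1}(ii) gives Eq.~\eqref{schell}, with $\gamma$ the characteristic function of a measure $\mu$. As the kernel is real, $\gamma$ is real and even. Finite energy gives $\Psi\in H^1$, so $f$ and the kernel are continuous. It also gives $\mu$ a finite second moment $\eta$, so $\gamma\in C^2$ and $\gamma''(0)=-\eta$.

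For $\chi\in C_c^\infty$ we have $H\rho\chi=\rho H\chi$. Hence $(\rho\chi)''=2(V\rho\chi-\rho H\chi)$ is continuous, and $\rho\chi\in C^2$. Now $\rho\chi=f\cdot(\gamma*(f\chi))$, and the second factor is $C^2$. That factor is positive near any given point if $\chi$ is a narrow nonnegative bump at the point. Therefore $f\in C^2$. At a zero of $f\ge0$ we would also have $f'=0$. The bound $|\varphi_n|\le f/\sqrt{\lambda_n}$ would then give $\varphi_n$ a double zero, which is impossible. So $f>0$ everywhere.

If $\eta=0$, then $\rho=|f\rangle\langle f|$, and $f$ is a positive eigenfunction. This is case (a). Assume from now on that $\eta>0$.

\emph{A functional equation.} Put $q=f'/f$ and $W=V-f''/(2f)$. Stationarity says that $H$ acts on $\rho(x,y)$ in the same way in either variable. With $r=x-y$, this reads
\begin{equation}\label{fe}
\gamma(r)\,[W(x)-W(y)]=\gamma'(r)\,[q(x)+q(y)] .
\end{equation}
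Dividing by $r$ and letting $r\to0$ gives $W'=-2\eta q$. Consequently
\begin{gather}
V=\tfrac12(q'+q^2)-2\eta\ln f+\text{const},\label{pot}\\
-2\eta\,\gamma(r)\int_y^xq=\gamma'(r)\,[q(x)+q(y)] .\label{fe2}
\end{gather}
For small $r\ne0$ the function $K(r)=-2\eta r\gamma(r)/\gamma'(r)$ is well defined, and for every $m$,
\[
q(m+r/2)+q(m-r/2)=\frac{K(r)}{r}\int_{m-r/2}^{m+r/2}q .
\]
This equation is linear and translation invariant in $q$, so every mollification $\tilde q$ of $q$ satisfies it too. Taylor expansion at $m$ gives
\[
2\tilde q+\tfrac14r^2\tilde q''+O(r^4)=K(r)\big[\tilde q+\tfrac1{24}r^2\tilde q''+O(r^4)\big].
\]
Since $f$ is not constant, some $\tilde q$ is nonzero at some point. There we obtain $K(r)=2+\kappa r^2/6+O(r^4)$ for a constant $\kappa$. Substituting back yields $\tilde q''=\kappa\tilde q$ at every point and for every mollification. Hence $q''=\kappa q$.

\emph{The solutions.} If $\kappa<0$, then $f$ is periodic and cannot be normalized.

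If $\kappa=0$, normalizability forces $q=-A(x-x_0)$ with $A>0$. In this case $\int_y^xq=\frac r2[q(x)+q(y)]$, so Eq.~\eqref{fe2} gives $\gamma=e^{-\eta r^2/2}$. By Eq.~\eqref{pot}, $V$ is harmonic with $\omega^2=A^2+2\eta A$. Defining $\beta$ by $\tanh(\beta\omega/2)=A/\omega$ gives $\eta=\omega/\sinh\beta\omega$. Comparison with Eq.~\eqref{mehler} shows that this is case (b).

If $\kappa=L^{-2}>0$, then $\ln f$ is a constant plus a combination of $e^{\pm x/L}$. Normalizability requires both coefficients to be negative, so $f\propto e^{-\alpha\cosh z}$ with $\alpha>0$. Now
\[
\int_y^xq=L\tanh\frac{r}{2L}\;[q(x)+q(y)] ,
\]
and Eq.~\eqref{fe2} gives $\gamma=\cosh^{-\nu}(r/2L)$ with $\nu=4\eta L^2$. Equation~\eqref{pot} gives the potential in Eq.~\eqref{razavy}. This is case (c).

\emph{Verification.} The states in (a) and (b) satisfy Eq.~\eqref{schell}, so they are faithful. In (c), the Fourier transform of $\gamma$ is a positive multiple of $|\Gamma_{\rm E}(\nu/2+iLk)|^2$, where $\Gamma_{\rm E}$ is Euler's gamma function. Thus the kernel defines a state in $\mathcal S_p$. It satisfies Eq.~\eqref{fe}, and it decays doubly exponentially together with its derivatives. It therefore commutes with $H$ and has finite energy.

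\emph{Case (c) is not thermal.} Here $V$ is entire and grows faster than $x^2$ on the real axis. Shift $V_0$ so that all eigenvalues satisfy $E_n\ge1$. Then $\sum_ne^{-tE_n}<\infty$ for every $t>0$, and the normalized eigenfunctions $\varphi_n$ are entire. On a unit real interval around $x_0$, the eigenvalue equation bounds the $L^2$ norm of $\varphi_n''$ by $CE_n$. Hence $|\varphi_n(x_0)|+|\varphi_n'(x_0)|\le C'E_n$.

Apply Gronwall's inequality to $\sqrt{E_n}\,|\varphi_n|+|\varphi_n'|$ along complex rays from $x_0$. On any fixed disc it gives $|\varphi_n|\le C_1E_ne^{C_2\sqrt{E_n}}$, with constants independent of $n$. The series $\sum_ne^{-\beta E_n}\varphi_n(x)\varphi_n(x_0)$ therefore defines an entire function of $x$. But the function $\rho(x,x_0)$ in Eq.~\eqref{razavy}, continued along the imaginary direction, is unbounded as $x\to x_0+i\pi L$. So $\rho$ is not thermal.

Finally, a thermal state at positive temperature has infinite rank, so it cannot fall under (a). It is faithful only in case (b).
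\end{proof}

\section{Summary and conclusions}

Formal and operational idealness agree at every coupling exactly when the pointer is a Schell-model state. This replaces the family of pure examples in Ref.~\cite{kp}, and the Gaussian case covered by Ref.~\cite{oh}, with a complete classification. For a pointer supported on an interval, the faithful states are the randomly kicked nonnegative wave functions, and faithfulness along one sequence of couplings tending to zero implies it at all couplings. When the position density satisfies a Poincar\'e inequality, the distance from this class is controlled by the defect through Eq.~\eqref{stab}.

These results also answer the question of realization. Every ground state is faithful, and it remains so after a random kick. At positive temperature only the harmonic trap gives a faithful thermal pointer, and the only other mixed stationary examples are those of Eq.~\eqref{razavy}. In a Stern-Gerlach arrangement, a pointer with finite second moments is faithful at no more than one flight time. We have treated pointers in one dimension only, and we have not decided whether the logarithm in Corollary~\ref{c2}(ii) can be removed.

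\begin{thebibliography}{99}
\bibitem{von} J. von Neumann, \emph{Mathematical Foundations of Quantum Mechanics} (Princeton University Press, 1955).
\bibitem{home} D. Home, A. K. Pan, Md. M. Ali and A. S. Majumdar, arXiv:quant-ph/0703183.
\bibitem{kp} A. Kumari and A. K. Pan, \emph{Faithful pointer for qubit measurement}, arXiv:1806.01189.
\bibitem{uhl} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
\bibitem{fc} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. \textbf{3}, 345 (1995).
\bibitem{silva} R. Silva, N. Gisin, Y. Guryanova and S. Popescu, Phys. Rev. Lett. \textbf{114}, 250401 (2015).
\bibitem{cz} D. Chen and H. Zhu, \emph{Optimal quantum measurements with respect to the fidelity}, arXiv:2511.22487.
\bibitem{oh} C. Oh, C. Lee, L. Banchi, S.-Y. Lee, C. Rockstuhl and H. Jeong, \emph{Optimal measurements for quantum fidelity between Gaussian states and its relevance to quantum metrology}, arXiv:1901.02994.
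\bibitem{bbp} L. Banchi, S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. \textbf{115}, 260501 (2015).
\bibitem{gh} W. T. Gowers and O. Hatami, Sb. Math. \textbf{208}, 1784 (2017).
\bibitem{mw} L. Mandel and E. Wolf, \emph{Optical Coherence and Quantum Optics} (Cambridge University Press, 1995).
\bibitem{krein} M. G. Krein, Dokl. Akad. Nauk SSSR \textbf{26}, 17 (1940).
\bibitem{bl} S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields \textbf{107}, 383 (1997).
\bibitem{hall} M. J. W. Hall, \emph{Exact uncertainty relations}, arXiv:quant-ph/0107149.
\bibitem{raz} M. Razavy, Am. J. Phys. \textbf{48}, 285 (1980).
\bibitem{fg} M. Fran\c{c}ois and A. Grassi, \emph{On the open TS/ST correspondence}, arXiv:2503.21762.
\bibitem{gro} Y. Grabovsky and N. Hovsepyan, \emph{On the commutation properties of finite convolution and differential operators I: commutation}, arXiv:1807.09252.
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, 1975 and 1978).
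\end{thebibliography}

\end{document}
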